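\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\n}{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
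\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short construction of collective integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoffman and Lane proved that the dual of the Lie algebra of every compact connected Lie group carries an analogue of the Gelfand--Zeitlin system. Its pullback by a moment map generates a densely defined torus action of the expected complexity, and on a compact manifold the pullback has convex image and connected fibers. We give a short proof of this theorem.

As in the original proof, the affine closure of base affine space is transported to a toric variety. We describe the transport by a minimum principle: each point moves with the shortest velocity that keeps it in its stratum. Continuity across the strata and uniform convergence at the toric fiber then follow by comparison with other velocities. Whitney conditions, \L ojasiewicz inequalities, symplectic implosion and symplectic contraction are not used.
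\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $K$ act on a symplectic manifold $M$ with equivariant moment map $\mu\colon M\to\kk^*$. Functions of the form $f\circ\mu$ are called \emph{collective}. Since $\mu$ is a Poisson map, one integrable system on $\kk^*$ supplies commuting collective functions on all such manifolds at once.

The model is the Gelfand--Zeitlin system, which Guillemin and Sternberg constructed for the unitary and orthogonal groups. Its pullback generates a torus action on a dense open subset of $M$ \cite{GS83a}. This action is completely integrable when $M$ is multiplicity-free \cite{GS83b}. When $M$ is compact, the pullback has convex image and connected fibers \cite{Lane}.

For other groups that construction gives too few functions. Toric degenerations of projective varieties \cite{NNU,HK} give integrable systems on one rational coadjoint orbit at a time. Partial tropicalization \cite{AHLL} gives action-angle coordinates on large subsets of regular orbits and of certain multiplicity-free spaces. The full analogue of the Gelfand--Zeitlin system is due to Hoffman and Lane.

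\begin{theorem}[{\cite[Theorem 1.1]{HL}}]\label{thm:main}
Let $K$ be a compact connected Lie group with maximal torus $T$. There are a compact torus $\T$ of dimension $\frac12(\dim K+\dim T)$ and a completely integrable system\footnote{The terms in the statement are defined in Section~\ref{sec:setup}. As in \cite{HL}, torus actions need not be effective.} $F\colon\kk^*\to\Lie(\T)^*$ with the following properties. Let $(M,\mu)$ be any connected Hamiltonian $K$-manifold and put $\mu_\T=F\circ\mu$.
\begin{enumerate}[label=(\Alph*)]
\item There is a connected, open, dense subset $D\subset M$ on which $\mu_\T$ is the moment map of a Hamiltonian $\T$-action.
\item The $\T$-action on $D$ and the $K$-action on $M$ have the same complexity. In particular, the first is completely integrable exactly when the second is multiplicity-free.
\item Suppose that $M$ is compact. Then $\mu_\T$ has connected fibers, its image is a rational convex polytope which projects linearly onto the Kirwan polytope, and $D$ is the preimage of the smooth locus of $\mu_\T(M)$.
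\end{enumerate}
\end{theorem}

The proof in \cite{HL} is the only one we know of. Later work on the abelianization of symplectic quotients \cite{CW,CP} takes that construction as an input. It develops an axiomatic theory of gradient Hamiltonian flows on decomposed varieties and verifies the axioms for degenerations that come from a class of valuations. It then passes from the affine closure of base affine space to $M$ through symplectic implosion \cite{GJS} and contraction \cite{HMM}.

This paper gives a direct proof which uses no result of \cite{HL} or \cite{HK}. Besides textbook material, we quote the cross-section and convexity theorems for moment maps and the string parametrization of the dual canonical basis. The original proof relies on these as well.

\subsection*{Outline of Proof}

We keep the plan of Hoffman and Lane. The affine closure $X$ of base affine space has $\kk^*$ as its quotient by a compact torus, and it degenerates to a toric variety $X_0$. One carries $X$ to $X_0$ by the gradient Hamiltonian flow of Ruan \cite{Ruan}, one stratum at a time, and pulls back the toric moment map. Two further devices come from \cite{HK,HL}: a conserved proper moment map confines the flow, and a comparison of volumes proves density. The savings are in the following three steps.

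First, we embed $X$ once, in a unitary $K$-module large enough to contain the degeneration (Section~\ref{sec:degeneration}). All that we need to know about the symplectic geometry of $X$ can be read off in this embedding. We therefore never compare two embeddings or identify $X$ with an imploded space.

Second, we use the fact that the gradient Hamiltonian vector field is the \emph{shortest} velocity with which a point can follow the moving fiber (Section~\ref{sec:flow}). Comparison with velocities supplied by the group action shows that it is continuous across strata. Comparison with the velocity of one semialgebraic curve shows that all trajectories in a bounded set converge uniformly. These two lemmas and the Arzel\`a--Ascoli theorem replace the analysis in \cite[Section 3 and Appendix A]{HL}, including the uniform estimate whose details are left to the reader there. The second comparison adapts the talweg method of Kurdyka and D'Acunto \cite{Kur,DK}.

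Third, we obtain the torus action on $M$ by lifting trajectories to $K$, as in Guillemin and Sternberg's theory of collective motion \cite{GS80}. One path in $K$ drives the motion in both $X$ and $M$, so periodicity passes from $X$ to $M$ by an inclusion of stabilizers (Section~\ref{sec:collective}). This replaces symplectic and toric contraction.

The description of $D$ at the end of (C) depends on the weight lattice of $\T$, and it can fail for the most obvious lattice (Remark~\ref{rem:lattice}). Section~\ref{sec:smooth} chooses a lattice for which it holds. That section is needed for nothing else.

\section{Setup}\label{sec:setup}

This section fixes notation and states the results that we quote.

\subsection{Convex and semialgebraic geometry}\label{sec:convex}

Let $L$ be a lattice. A polyhedron $P\subset L_\R$ is \emph{rational} if it is defined by finitely many affine inequalities with rational linear parts. We write $\ri P$ for its relative interior. Let $U=\spn(P-P)$. Each facet of $P$ has a primitive inward normal in $\Hom(L\cap U,\Z)$. A point of $P$ is \emph{smooth} if the normals of the facets through it form part of a basis of this group. The smooth locus is open in $P$ and contains every point that lies on at most one facet.

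We use three facts about semialgebraic sets \cite[Chapters 2, 3, 6 and 7]{vdD}. A set defined by a first-order formula in real polynomial inequalities is semialgebraic. A semialgebraic family of non-empty sets has a semialgebraic section. A semialgebraic function on $(0,1]$ is $C^1$ and weakly monotone on some interval $(0,\epsilon)$.

\subsection{Lie theory}

Theorem~\ref{thm:main} for a finite cover of $K$ implies it for $K$. We therefore assume that $K=K'\times Z$, where $K'$ is simply connected and $Z$ is a torus. Let $\Lambda\subset\ttt^*$ be the weight lattice, where $\lambda$ corresponds to the character $\exp\xi\mapsto e^{i\langle\lambda,\xi\rangle}$. Let $\ttt_+^*\subset\kk^*$ be the positive Weyl chamber. For $\lambda\in\Lambda_+=\Lambda\cap\ttt_+^*$, let $E_\lambda$ be the irreducible unitary $K$-module with highest weight $\lambda$, and let $v_\lambda$ be a highest weight vector.

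The letter $\sigma$ always denotes an open face of $\ttt_+^*$. The points of $\sigma$ have a common stabilizer $K_\sigma$. It is connected, and $K_\sigma/[K_\sigma,K_\sigma]$ is the torus with weight lattice $\Lambda\cap\spn\sigma$. The coadjoint orbits $\cO_\lambda$, $\lambda\in\sigma$, have a common dimension $2d_\sigma$, and the orbits through $\overline\sigma\setminus\sigma$ have smaller dimension. The orbit-type strata of $\kk^*$ are the Poisson submanifolds $K\sigma$.

\begin{definition}
A continuous map $F$ from $\kk^*$ to a vector space is a \emph{completely integrable system} if each stratum $K\sigma$ has an open dense subset on which $F$ is smooth, has Poisson commuting components, and has rank $\dim K\sigma-d_\sigma=\dim\sigma+d_\sigma$.
\end{definition}

Let $\rho$ be half the sum of the positive roots, and put
\[
h(\lambda)=\prod_{\alpha>0,\ (\lambda,\alpha)\neq0}\frac{(\lambda,\alpha)}{(\rho,\alpha)} .
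\]
On $\sigma$ this is a positive homogeneous polynomial of degree $d=d_\sigma$. We have
\begin{equation}\label{eq:weyl}
\lim_{k\to\infty}k^{-d}\dim E_{k\lambda}=h(\lambda)\quad(\lambda\in\sigma\cap\Lambda),
\qquad
\int_{\cO_\lambda}\frac{\omega^d}{d!}=(2\pi)^d\,h(\lambda)\quad(\lambda\in\sigma).
\end{equation}
The first identity follows from Weyl's dimension formula. The second follows for integral $\lambda$ from the Borel--Weil and Riemann--Roch theorems, and then for all $\lambda\in\sigma$ because both sides are polynomials.

\subsection{Moment maps}\label{sec:moment}

Moment maps are equivariant and satisfy $\omega(\xi_M,\cdot)=d\langle\mu,\xi\rangle$. A unitary module carries its standard symplectic form and its quadratic moment map. The sign is chosen so that a vector $z$ of weight $\lambda$ for a torus has moment $\frac12|z|^2\lambda$.

\begin{theorem}\label{thm:cross}
Let $(M,\mu)$ be a connected Hamiltonian $K$-manifold and let $\Delta_M=\mu(M)\cap\ttt_+^*$.
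\begin{enumerate}[label=(\roman*)]
\item \textup{(Principal cross-section \cite[Section 3.2]{LMTW}.)} There is a face $\sigma$, the \emph{principal face}, such that $\Delta_M\cap\sigma$ is dense in $\Delta_M$. The set $M_\sigma=\mu\n(\sigma)$ is a connected Hamiltonian $T$-manifold with moment map $\mu$, and $[K_\sigma,K_\sigma]$ acts trivially on it. The set $\mu\n(K\sigma)\cong K\times_{K_\sigma}M_\sigma$ is open and dense in $M$.
\item \textup{(Convexity \cite{Kir,LMTW,Sj}.)} If $M$ is compact, then $\mu$ has connected fibers and $\Delta_M$ is a rational convex polytope, the \emph{Kirwan polytope}.
\end{enumerate}
\end{theorem}

The \emph{complexity} of a Hamiltonian torus action on a connected manifold is half the dimension of the manifold minus the dimension of the torus modulo the kernel of the action. The latter dimension equals that of the affine hull of the moment image, because $\xi$ acts trivially exactly when $\langle\mu,\xi\rangle$ is constant. The complexity of the $K$-action on $M$ is the complexity of the $T$-action on $M_\sigma$. An action of complexity $0$ is called \emph{completely integrable} for a torus and \emph{multiplicity-free} for $K$.

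\subsection{Affine toric varieties}

Let $C\subset L_\R$ be a strongly convex rational polyhedral cone, and let $s_1,\dots,s_n$ generate the monoid $C\cap L$. The torus with weight lattice $L$ acts on $\C^n$ with weights $s_j$. Give $\C^n$ a Hermitian metric for which the coordinate axes are orthogonal. The variety $Y=\Spec\C[C\cap L]\subset\C^n$ is the closure of the orbit of $(1,\dots,1)$ under the complexified torus. Its ideal is generated by finitely many differences of monomials of equal $L$-degree.

\begin{theorem}[{\cite[Sections 2.1, 3.1 and 4.2]{Ful}}]\label{thm:toric}
The moment map sends $Y$ onto $C$. For each face $Q$ of $C$, the preimage of $\ri Q$ in $Y$ is one orbit of the complexified torus. This orbit is a smooth principal bundle over $\ri Q$ for the compact torus with weight lattice $L\cap\spn Q$. A point of $Y$ is smooth exactly when its image is a smooth point of $C$.
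\end{theorem}

\subsection{String cones}\label{sec:string}

Let $m$ be the number of positive roots, let $L=\Z^m\times\Lambda$, and let $\cc\colon L_\R\to\ttt^*$ be the projection. For $u,s\in L$, write $u<s$ if $\cc(u)=\cc(s)$ and $u$ precedes $s$ in the lexicographic order on $\Z^m$. From now on $\T$ denotes the torus with weight lattice $L$. It has the dimension required in Theorem~\ref{thm:main}, and $\Lie(\T)^*=L_\R$.

Suppose first that $Z$ is trivial, and let $G$ be the complexification of $K$. Identify $E_\lambda^*$ with the space $R_\lambda$ of functions $g\mapsto f(gv_\lambda)$ on $G$, where $f\in E_\lambda^*$. Then $R=\bigoplus_{\lambda\in\Lambda_+}R_\lambda$ is the graded algebra $\C[G]^N$ of right invariants of the maximal unipotent subgroup $N$. The following theorem is due to Littelmann, Berenstein--Zelevinsky and Caldero \cite{Lit,BZ,Cal}. It is stated in this form in \cite[Section 1]{AB}.

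\begin{theorem}\label{thm:string}
There are a rational polyhedral cone $C\subset L_\R$ and a basis $(b_s)$ of $R$, indexed by $\sS=C\cap L$, such that $b_s\in R_{\cc(s)}$ and
\begin{equation}\label{eq:product}
b_sb_{s'}\in b_{s+s'}+\spn\{b_u\mid u<s+s'\}.
\end{equation}
\end{theorem}

For $K=K'\times Z$, let $C$ be the product of the cone for $K'$ with $\Lie(Z)^*$. In either case, put
\[
\Delta_\lambda=C\cap\cc\n(\lambda),\qquad C_\sigma=C\cap\cc\n(\overline\sigma),\qquad W_\sigma=\spn C_\sigma\cap\ker\cc .
\]
Let $\Omega_\sigma$ be the set of smooth points of $C_\sigma$ that lie over $\sigma$. Volumes in translates of $W_\sigma$ are normalized by the lattice $L\cap W_\sigma$.

\begin{lemma}\label{lem:volume}
Let $\lambda\in\sigma$. Then $\Delta_\lambda$ is a polytope whose affine hull is a translate of $W_\sigma$, and $\ri\Delta_\lambda=\Delta_\lambda\cap\ri C_\sigma$. Moreover, $\dim W_\sigma=d_\sigma$ and $\Vol\Delta_\lambda=h(\lambda)$.
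\end{lemma}

\begin{proof}
We may assume that $Z$ is trivial. Since $\cc(\sS)=\Lambda_+$, we have $\cc(C)=\ttt_+^*$. For $\lambda\in\Lambda_+$, the set $\Delta_\lambda$ contains exactly $\dim E_\lambda$ lattice points. In particular the rational cone $\Delta_0$ is $\{0\}$, so every $\Delta_\lambda$ is bounded. The claims about the affine hull and the relative interior hold because $\cc(\ri C_\sigma)=\sigma$. For integral $\lambda\in\sigma$, the last two claims follow from \eqref{eq:weyl} by counting the lattice points in $\Delta_{k\lambda}=k\Delta_\lambda$. The volume formula extends to rational $\lambda$ by homogeneity. It extends to all of $\sigma$ because $(\Vol\Delta_\lambda)^{1/d_\sigma}$ is concave by the Brunn--Minkowski inequality, hence continuous on $\sigma$. (The case $d_\sigma=0$ is trivial.)
\end{proof}

\section{A toric degeneration of the affine closure of base affine space}\label{sec:degeneration}

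This section places $\Spec R$ and its toric degeneration in a single unitary $K$-module. Lemma~\ref{lem:X} is essentially contained in \cite[Section 6]{GJS}, and the family in Lemma~\ref{lem:family} is Caldero's \cite{Cal,AB}. We give the proofs because we need both lemmas for the same embedding. Here and in Section~\ref{sec:flow}, $Z$ is trivial.

\subsection{The embedding}

By Gordan's lemma, there is a finite set $\Pi\subset\Lambda_+\setminus\{0\}$ such that $\sS_\Pi=\sS\cap\cc\n(\Pi)$ generates $\sS$. Then $\Pi$ generates $\Lambda_+$. Form the orthogonal sum
\[
E=\bigoplus_{\lambda\in\Pi}E_\lambda,\qquad\text{and put}\qquad v=\sum_{\lambda\in\Pi}v_\lambda,\qquad X=\overline{Gv}\subset E .
\]
The elements $b_s$, $s\in\sS_\Pi$, form a basis of $E^*$. Adding to $b_s$ a combination of the $b_u$ with $u<s$ preserves \eqref{eq:product}. So, as in \cite[Lemma 3.23]{HK}, the Gram--Schmidt process lets us assume that this basis is orthogonal. We write $z_s$ for $b_s$ viewed as a coordinate on $E$, and give it degree $s$.

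By \eqref{eq:product}, pullback along $g\mapsto gv$ sends a monomial of degree $s$ to $b_s$ plus lower terms. Choose one monomial $\mathsf m_s$ of each degree $s\in\sS$. These monomials pull back to a basis of $R$ which is unitriangular with respect to $(b_s)$. In particular, $\C[X]=R$.

Let $\T$ act on $E$ by multiplying the coordinate $z_s$ by the character $s$. This action is unitary, and we call its moment map $\Psi$. The subtorus $T_\cc\subset\T$ dual to $\cc$ acts on $E_\lambda$ by the scalar character $\lambda$, so it commutes with $G$. Its moment map is
\[
\psi=\cc\circ\Psi,\qquad \psi(z)=\tfrac12\sum_{\lambda\in\Pi}|z^\lambda|^2\lambda,
\]
where $z^\lambda$ is the component of $z$ in $E_\lambda$. The map $\psi$ is $K$-invariant. It is proper because $\Pi$ lies in an open half-space. The set $\psi\n(\overline\sigma)$ is the subspace $E^{\overline\sigma}=\bigoplus_{\lambda\in\Pi\cap\overline\sigma}E_\lambda$, and we write $\pr_\sigma$ for the orthogonal projection onto it. Put $X^\sigma=X\cap\psi\n(\sigma)$, and let $J\colon X\to\kk^*$ be the restriction of the moment map of $K$.

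\begin{lemma}\label{lem:X}
The map $J$ is proper and surjective, its fibers are the $T_\cc$-orbits in $X$, and $J(x)\in\cO_{\psi(x)}$. The stabilizer of $x\in X$ in $K$ is $[K_{J(x)},K_{J(x)}]$. Each $X^\sigma$ is one $G$-orbit, $J\colon X^\sigma\to K\sigma$ is a surjective submersion, and $\pr_\sigma(X)\subset X$.
\end{lemma}

\begin{proof}
Let $Y=\overline{T_\C v}\subset\bigoplus_{\lambda\in\Pi}\C v_\lambda$. This is the toric variety of the cone $\ttt_+^*$. The set $KY$ is closed, and it contains $Gv$ by the Iwasawa decomposition, so $X=KY$. On $Y$ the actions of $T$ and $T_\cc$ agree, and $J=\psi$. Hence
\[
J(ky)=k\,\psi(y)\qquad(k\in K,\ y\in Y).
\]
By Theorem~\ref{thm:toric}, $Y^\sigma=Y\cap\psi\n(\sigma)$ is one $T_\C$-orbit. The group $K_\sigma$ acts on it through $K_\sigma/[K_\sigma,K_\sigma]$, and $\psi\colon Y^\sigma\to\sigma$ is a principal bundle for this torus. The displayed formula shows that $J\n(\lambda)$ is the fiber of this bundle over $\lambda\in\sigma$. The claims about $J$ and the stabilizers follow by $K$-equivariance and the properness of $\psi$.

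The face containing $\psi(z)$ depends only on which components $z^\lambda$ are non-zero, so $X^\sigma$ is $G$-invariant. It equals $KY^\sigma$, so it is one orbit. Finally, $\pr_\sigma$ commutes with $G$, and $\pr_\sigma(v)$ is the limit of $v$ under a one-parameter subgroup of $T_\C$. Thus $\pr_\sigma(X)\subset X$.
\end{proof}

\subsection{The family}

Let $X_0=\Spec\C[\sS]\subset E$ be the toric variety of $C$, and put $X_0^\sigma=X_0\cap\Psi\n(\Omega_\sigma)$. By Theorem~\ref{thm:toric}, $X_0^\sigma$ is an open subset of the smooth locus of $X_0\cap E^{\overline\sigma}=\Spec\C[C_\sigma\cap L]$.

We regard a homomorphism $\gamma\colon L\to\Z$ as the diagonal operator on $E$ with entries $\gamma(s)$. Thus $t^\gamma$ multiplies the coordinate $z_s$ by $t^{\gamma(s)}$. For $t\neq0$, put $X_t=t^\gamma X$ and $X_t^\sigma=t^\gamma X^\sigma=X_t\cap\psi\n(\sigma)$.

\begin{lemma}\label{lem:family}
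There is a choice of $\gamma$ for which $\X=\{(z,t)\mid t\in\R,\ z\in X_t\}$ is closed in $E\times\R$, and each $\X^\sigma=\{(z,t)\mid t\in\R,\ z\in X_t^\sigma\}$ is an embedded submanifold on which $t$ is a submersion.
\end{lemma}

\begin{proof}
Take a finite set of binomials generating the ideal of $X_0$. If $f$ is one of them and has degree $s$, then $f=\sum_{u<s}a_u\mathsf m_u$ on $X$ for some constants $a_u$. Only finitely many pairs $u<s$ occur in these relations. So $\gamma(u)<\gamma(s)$ for all of them if we put $\gamma(n_1,\dots,n_m,\lambda)=\sum_jk^{m-j}n_j$ with $k$ a large integer. For $t\in\C^\times$ we then have
\begin{equation}\label{eq:relations}
f=\sum_{u<s}a_u\,t^{\gamma(s)-\gamma(u)}\,\mathsf m_u\qquad\text{on }X_t .
\end{equation}

Let $\cR\subset R[t,t\n]$ be the subalgebra generated by $t$ and the elements $t^{\gamma(s)}b_s$, $s\in\sS_\Pi$. Then $\Spec\cR$ is a closed subvariety of $E\times\C$ whose fiber over $t\neq0$ is $X_t$. Grade $\cR$ by $\Lambda_+$, with $t$ in degree $0$. Each $\cR_\lambda$ is a finitely generated torsion-free $\C[t]$-module, and $\cR_\lambda[t\n]=R_\lambda[t,t\n]$. So $\cR_\lambda$ is free of rank $\dim R_\lambda$. By \eqref{eq:relations} there is a graded surjection $\C[\sS]\to\cR/t\cR$. It is an isomorphism, since both sides have dimension $\dim R_\lambda$ in degree $\lambda$. Hence the fiber over $0$ is $X_0$, and $\X$ is closed.

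Since $\overline\sigma$ is a face, the coordinates that vanish on $E^{\overline\sigma}$ generate the ideal $\bigoplus_{\lambda\notin\overline\sigma}\cR_\lambda$. The intersection of $\Spec\cR$ with $E^{\overline\sigma}\times\C$ therefore has coordinate ring $\bigoplus_{\lambda\in\overline\sigma}\cR_\lambda$. It is flat over the $t$-line, with fiber $\Spec\C[C_\sigma\cap L]$ over $0$. A flat morphism is smooth at the smooth points of its fibers, which proves the second claim near $t=0$. Away from $t=0$ the family is a product with fiber $X^\sigma$.
\end{proof}

We fix such a $\gamma$. Every $X_t^\sigma$, including $X_0^\sigma$, is a $T_\cc$-invariant complex submanifold of $E$, and so is symplectic.

\section{The stratified gradient Hamiltonian flow}\label{sec:flow}

This section carries $X=X_1$ to $X_0$. Its result is the following.

\begin{proposition}\label{prop:phi}
There is a continuous $T_\cc$-equivariant map $\phi\colon X\to X_0$ such that $\psi\circ\phi=\psi$. For each $\sigma$, it restricts to a symplectomorphism from the open subset $\phi\n(X_0^\sigma)$ of $X^\sigma$ onto $X_0^\sigma$.
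\end{proposition}

\subsection{Shortest velocities}

At a point $(z,t)\in\X^\sigma$, the \emph{admissible velocities} are the elements of
\[
\cA(z,t)=\{u\in E\mid(u,1)\text{ is tangent to }\X^\sigma\}.
\]
By Lemma~\ref{lem:family}, this is an affine space parallel to $T_zX_t^\sigma$. Let $V(z,t)$ be its unique shortest element.\footnote{The stratified gradient Hamiltonian vector field of \cite{HL} is $-(V,1)$.} Then $V$ is smooth and $T_\cc$-equivariant on each $\X^\sigma$. Since $X^\sigma$ is a $G$-orbit, the admissible velocities for $t>0$ are given by a formula in which $\sigma$ does not appear:
\begin{equation}\label{eq:admissible}
\cA(z,t)=\{t\n\gamma z+t^\gamma\xi\, t^{-\gamma}z\mid\xi\in\g\}.
\end{equation}

The vector $V(z,t)$ is orthogonal to the complex subspace $T_zX_t^\sigma$, so it is also $\omega$-orthogonal to it. Thus $(V,1)$ lies in the kernel of the pullback of $\omega$ to $\X^\sigma$. By Cartan's formula its flow is symplectic from fiber to fiber. The flow preserves $\psi$, because the $T_\cc$-orbits lie in the fibers.

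For $\lambda\in\sigma$ and $\epsilon>0$, the set $\{(z,t)\in\X\mid\psi(z)=\lambda,\ \epsilon\le t\le1\}$ is a compact subset of $\X^\sigma$. So an integral curve in $\X^\sigma$ that is defined for some $t\in(0,1]$ is defined for all $t\in(0,1]$. Following the curves from time $1$ gives $T_\cc$-equivariant maps
\[
\phi_t\colon X\to X_t,\qquad \phi_1(x)=x,\qquad \tfrac{d}{dt}\phi_t(x)=V(\phi_t(x),t),\qquad\psi\circ\phi_t=\psi\qquad(0<t\le1).
\]

\subsection{Continuity across strata}

\begin{lemma}\label{lem:continuous}
The map $V$ is continuous on $\X\cap\{t>0\}$, and each $\phi_t$ is continuous.
\end{lemma}

\begin{proof}
Let $(z_n,t_n)\to(z,t)$ in $\X$, where $t>0$ and $z\in X_t^\sigma$. Choose $\xi\in\g$ which gives $V(z,t)$ in \eqref{eq:admissible}. The same $\xi$ gives admissible velocities at $(z_n,t_n)$ which tend to $V(z,t)$. By minimality, the sequence $V(z_n,t_n)$ is bounded, and each of its limit points $u$ satisfies $|u|\le|V(z,t)|$.

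The projection $\pr_\sigma$ preserves $X$ and commutes with $\g$ and $\gamma$. So it preserves $X_{t_n}$, and by \eqref{eq:admissible} it maps $\cA(z_n,t_n)$ into $\cA(\pr_\sigma z_n,t_n)$. The points $(\pr_\sigma z_n,t_n)$ tend to $(z,t)$. For large $n$ they lie in the manifold $\X^\sigma$, because $\sigma$ is open in $\overline\sigma$. Passing to the limit in the tangent bundle of $\X^\sigma$ gives $\pr_\sigma u\in\cA(z,t)$. Therefore
\[
|V(z,t)|\le|\pr_\sigma u|\le|u|\le|V(z,t)|,
\]
and so $u=\pr_\sigma u=V(z,t)$. This proves that $V$ is continuous.

Now let $x_n\to x\in X^\sigma$ and $\epsilon>0$. The paths $t\mapsto(\phi_t(x_n),t)$, $\epsilon\le t\le1$, lie in a compact subset of $\X\cap\{t>0\}$, on which $V$ is bounded. By the Arzel\`a--Ascoli theorem, every subsequence of them has a uniformly convergent subsequence. Any limit $(z(t),t)$ satisfies $z(t)=x-\int_t^1V(z(\tau),\tau)\,d\tau$ and $\psi(z(t))=\psi(x)$. It is therefore an integral curve in $\X^\sigma$, where $V$ is smooth, so $z(t)=\phi_t(x)$. Hence $\phi_t(x_n)\to\phi_t(x)$.
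\end{proof}

\subsection{The limit at the toric fiber}

\begin{lemma}\label{lem:limit}
As $t\to0^+$, the maps $\phi_t$ converge uniformly on bounded subsets of $X$.
\end{lemma}

\begin{proof}
Fix $r>0$ and let $B$ be the compact set $\{z\in E\mid|\psi(z)|\le r\}$. For $0<t\le1$, the function $|V(\cdot,t)|$ attains a maximum on $X_t\cap B$ by Lemma~\ref{lem:continuous}. The map $V$ is semialgebraic for $t>0$ by \eqref{eq:admissible}. So we can choose a maximizer $\zeta(t)\in X_t\cap B$ which depends semialgebraically on $t$. On some interval $(0,\epsilon)$, the curve $\zeta$ is $C^1$, its real coordinates are monotone, and $(\zeta(t),t)$ stays in one of the finitely many semialgebraic sets $\X^\sigma$.

On this interval $\dot\zeta(t)$ is an admissible velocity at $(\zeta(t),t)$. Hence, for all $x\in X\cap B$,
\[
\left|\tfrac{d}{dt}\phi_t(x)\right|=|V(\phi_t(x),t)|\le|V(\zeta(t),t)|\le|\dot\zeta(t)| .
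\]
The right side does not depend on $x$. It is integrable on $(0,\epsilon)$, because the coordinates of $\zeta$ are bounded and monotone. So the maps $\phi_t$ are uniformly Cauchy on $X\cap B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
Put $\phi=\lim_{t\to0^+}\phi_t$. This map is continuous by Lemmas~\ref{lem:continuous} and~\ref{lem:limit}. It is equivariant and preserves $\psi$, and it takes values in $X_0$ because $\X$ is closed.

The vector field $(V,1)$ is smooth on all of $\X^\sigma$. Its integral curve through a point of $X_0^\sigma\times\{0\}$ is defined for small $t>0$, and hence up to $t=1$. The time-one flow is therefore a symplectic open embedding $\theta\colon X_0^\sigma\to X^\sigma$, and $\phi\circ\theta$ is the identity. Conversely, suppose that $\phi(x)=z\in X_0^\sigma$. Then $\psi(x)\in\sigma$, and $(\phi_t(x),t)$ is an integral curve in $\X^\sigma$ which tends to $(z,0)\in\X^\sigma$. By uniqueness of integral curves, $x=\theta(z)$.
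\end{proof}

\section{Collective integrable systems on Hamiltonian $K$-manifolds}\label{sec:collective}

This section defines $F$, pulls it back to $M$, and proves Theorem~\ref{thm:main}. The central torus $Z$ is again arbitrary.

\subsection{A completely integrable system on $\kk^*$}

\begin{proposition}\label{prop:F}
There is a completely integrable system $F\colon\kk^*\to\Lie(\T)^*$ with the following properties, for every face $\sigma$.
\begin{enumerate}[label=(\roman*)]
\item The set $U_\sigma=F\n(\Omega_\sigma)$ is an open subset of $K\sigma$, and $F$ is smooth on it.
\item There is a Hamiltonian $K$-manifold $(X^\sigma,J)$, with image $J(X^\sigma)=K\sigma$ and stabilizers $K_x=[K_{J(x)},K_{J(x)}]$, such that $F\circ J$ is the moment map of a $\T$-action on $J\n(U_\sigma)$.
\item For $\lambda\in\sigma$ we have $F(\cO_\lambda)=\Delta_\lambda$, and $F\n(\ri\Delta_\lambda)$ is a connected dense subset of $\cO_\lambda$.
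\item The fibers of $F$ are connected.
\end{enumerate}
\end{proposition}

\begin{proof}
If $F$ and $X^\sigma$ have these properties for $K'$, then $F\times\mathrm{id}_{\Lie(Z)^*}$ and $X^\sigma\times T^*Z$ have them for $K'\times Z$. So we assume that $Z$ is trivial. The map $\Psi\circ\phi$ is continuous and $T_\cc$-invariant. By Lemma~\ref{lem:X}, there is a unique continuous map $F\colon\kk^*\to C$ such that
\[
F\circ J=\Psi\circ\phi .
\]
Since $\cc\circ\Psi\circ\phi=\psi$, it maps $\cO_\lambda$ into $\Delta_\lambda$. We have $J\n(U_\sigma)=\phi\n(X_0^\sigma)$, and $\phi$ identifies this set symplectically with the Hamiltonian $\T$-manifold $(X_0^\sigma,\Psi)$. As $J\colon X^\sigma\to K\sigma$ is a surjective Poisson submersion, this proves (i) and (ii). It also shows that the components of $F$ Poisson commute on $U_\sigma$.

Let $\lambda\in\sigma$ and $d=d_\sigma$. The level set $X\cap\psi\n(\lambda)$ is one $K$-orbit, so $J$ identifies its quotient by $T_\cc$ symplectically with $\cO_\lambda$. Hence $\phi$ identifies the open subset $\cO_\lambda^\circ=F\n(\ri\Delta_\lambda)$ of $\cO_\lambda$ with the reduction of $X_0\cap\Psi\n(\ri C_\sigma)$ by $T_\cc$ at $\lambda$. By Theorem~\ref{thm:toric}, $F\colon\cO_\lambda^\circ\to\ri\Delta_\lambda$ is a principal bundle for the $d$-dimensional torus with weight lattice $L\cap W_\sigma$. Up to a translation, $F$ is the moment map of this torus. So $\cO_\lambda^\circ$ is connected, and action-angle coordinates show that its symplectic volume is $(2\pi)^d\Vol\Delta_\lambda$. By Lemma~\ref{lem:volume} and \eqref{eq:weyl}, this is the volume of $\cO_\lambda$. Thus $\cO_\lambda^\circ$ is dense. The compact set $F(\cO_\lambda)$ contains $\ri\Delta_\lambda$, so (iii) holds.

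It follows that $F\n(\ri C_\sigma)$ is open and dense in $K\sigma$. On this set $F$ has rank $\dim C_\sigma=\dim\sigma+d$, so $F$ is a completely integrable system.

For (iv) we use a variant of an argument in \cite{Lane}. Let $p\in\Delta_\lambda$, and let $B_n$ be the open ball of radius $1/n$ about $p$. Since $\cO_\lambda^\circ$ is dense in $\cO_\lambda$,
\[
F\n(p)=\bigcap_n\overline{F\n(B_n\cap\ri\Delta_\lambda)} .
\]
Each $F\n(B_n\cap\ri\Delta_\lambda)$ is a torus bundle over a convex set. So $F\n(p)$ is a decreasing intersection of compact connected sets, and is connected.
\end{proof}

\subsection{Collective torus actions}

\begin{proposition}\label{prop:collective}
Let $(M,\mu)$ be a connected Hamiltonian $K$-manifold with principal face $\sigma$. Put $\mu_\T=F\circ\mu$ and $D=\mu_\T\n(\Omega_\sigma)=\mu\n(U_\sigma)$. Then \textup{(A)} and \textup{(B)} hold. Moreover, $\mu_\T(M)=C\cap\cc\n(\Delta_M)$, and the fibers of $\mu_\T$ are connected if $M$ is compact.
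\end{proposition}

\begin{proof}
\emph{The set $D$.} By Theorem~\ref{thm:cross}, $D$ is open. It is the image under the action map of the open set $\widetilde D=\{(k,y)\in K\times M_\sigma\mid k\mu(y)\in U_\sigma\}$. By Proposition~\ref{prop:F}(iii), $U_\sigma\cap\cO_\lambda$ is connected and dense in $\cO_\lambda$ for every $\lambda\in\sigma$. As $K_\sigma$ is connected, every fiber of the open map $\widetilde D\to M_\sigma$ is a connected dense subset of $K$. So $\widetilde D$ is connected and dense in $K\times M_\sigma$, and $D$ is connected and dense in $M$.

\emph{The action.} Let $\eta\in\Lie(\T)$. Extend $\langle F,\eta\rangle$ from the submanifold $U_\sigma$ to a smooth function $f$ on a neighborhood of it in $\kk^*$. The Hamiltonian vector field of $f\circ\mu$ at $y\in D$ is $\xi_M(y)$, where $\xi=df_{\mu(y)}\in\kk$. The corresponding statement holds for $f\circ J$ on $J\n(U_\sigma)$.

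Given $y\in D$, choose $x\in X^\sigma$ with $J(x)=\mu(y)$. The trajectory of $f\circ J$ through $x$ is $x(t)=\exp(t\eta)\cdot x$. Let $k\colon\R\to K$ solve
\[
\dot k(t)\,k(t)\n=df_{J(x(t))},\qquad k(0)=1 .
\]
Then $k(t)x=x(t)$, since both curves solve the same time-dependent equation. By equivariance, $\mu(k(t)y)=J(x(t))$. So $k(t)y$ is the trajectory of $f\circ\mu$ through $y$. It exists in $D$ for all time, and $\mu_\T$ is constant along it. Thus the components of $\mu_\T$ Poisson commute and generate an action of the vector group $\Lie(\T)$ on $D$.

If $\exp\eta=1$, then $k(1)$ fixes $x$, so it lies in $[K_{\mu(y)},K_{\mu(y)}]$. This group fixes $y$ by Theorem~\ref{thm:cross}. The action therefore descends to $\T$, which proves (A).

\emph{Complexity.} The set $\mu_\T(D)$ lies in $C_\sigma$, projects onto $\mu(M_\sigma)$, and contains $\ri\Delta_\lambda$ for each $\lambda\in\mu(M_\sigma)$. By Lemma~\ref{lem:volume}, the dimension of its affine hull exceeds that of the affine hull of $\mu(M_\sigma)$ by $d_\sigma$. Also $\frac12\dim D=\frac12\dim M_\sigma+d_\sigma$. This proves (B).

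\emph{Image and fibers.} Since $\mu(M)$ is the union of the orbits $\cO_\lambda$ with $\lambda\in\Delta_M$, its image under $F$ is $C\cap\cc\n(\Delta_M)$. Let $p$ lie in this image. The fiber $F\n(p)$ lies in one of these orbits, so $\mu$ maps $\mu_\T\n(p)$ onto the connected set $F\n(p)$. If $M$ is compact, this map is closed and has connected fibers, so $\mu_\T\n(p)$ is connected.
\end{proof}

\subsection{The smooth locus}\label{sec:smooth}

It remains to arrange that $D$ has the description given in (C).

\begin{remark}\label{rem:lattice}
The set $D$ constructed in \cite[Section 6.3]{HL} is, like ours, the preimage of $\Omega_\sigma$. This need not be the preimage of the smooth locus of $\mu_\T(M)$ for the lattice $L$. Let $SU(2)$ act diagonally on a product of two spheres of equal area. Then $L=\Z^2$, and $\mu_\T(M)$ is a triangle $\{(a,\lambda)\mid0\le a\le\lambda\le\lambda_0\}$, all of whose points are smooth. But $\cc\circ\mu_\T$ is a multiple of $|\mu|$, which is not differentiable along the antidiagonal. For this reason we pass to a finite cover of $\T$.
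\end{remark}

\begin{lemma}\label{lem:lattice}
There is a lattice $L'\supset L$ of finite index with the following property. Let $\sigma$ be any face, and let $\Delta\subset\overline\sigma$ be any rational polytope that meets $\sigma$. Then every point of $P=C\cap\cc\n(\Delta)$ which is smooth for $L'$ lies in $\Omega_\sigma$.
\end{lemma}

\begin{proof}
For each $\sigma$, consider the primitive facet normals $\ell$ of $C_\sigma$, for the lattice $L$, that do not vanish on $W_\sigma$. Choose $w_\sigma\in L\cap W_\sigma$ with $\ell(w_\sigma)\neq0$ for all of them. Choose distinct primes $q_\sigma$ such that $q_\sigma$ divides none of the integers $\ell(w_\sigma)$. Put
\[
L'=L+\sum_\sigma\Z\,\frac{w_\sigma}{q_\sigma}.
\]
Since the primes are distinct, $L'/L$ is cyclic.

Fix $\sigma$ and $\Delta$, and write $w=w_\sigma$, $q=q_\sigma$, $d=d_\sigma$ and $U=\spn(P-P)$. Then $U\subset\spn C_\sigma$ and $U\cap\ker\cc=W_\sigma$. Call a facet of $P$ \emph{slanted} if its primitive normal $\nu\in\Hom(L'\cap U,\Z)$ does not vanish on $W_\sigma$. Such a normal does not come from an inequality for $\Delta$, so it is proportional on $U$ to one of the $\ell$ above. For $s\in L\cap U$ we get $\ell(w)\nu(s)=q\,\nu(w/q)\,\ell(s)$, so $q$ divides $\nu(s)$.

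Let $p\in P$ be smooth for $L'$, and put $\lambda=\cc(p)$. If two slanted facets passed through $p$, their normals would map $L'\cap U$ onto $\Z^2$. They would then map the cyclic group $(L'\cap U)/(L\cap U)$ onto $(\Z/q)^2$, which is impossible. So near $p$ the fiber $\Delta_\lambda$ of $P$ coincides with $p+W_\sigma$ or with a half-space in it. In particular $\dim\Delta_\lambda=d$, which forces $\lambda\in\sigma$ by Lemma~\ref{lem:volume}. In the first case $p\in\ri\Delta_\lambda\subset\Omega_\sigma$. In the second case $p$ lies in the relative interior of a facet $Q$ of $\Delta_\lambda$, and it suffices to show that only one facet of $C_\sigma$ passes through $p$.

Suppose that two do, with inward normals $\ell_1$ and $\ell_2$. Both vanish on $Q$ and are positive on $\ri\Delta_\lambda$, so after rescaling they agree on $\Delta_\lambda$. Then $\ell_1-\ell_2=\beta\circ\cc$ for a non-zero linear form $\beta$ on $\spn\sigma$ with $\beta(\lambda)=0$. Choose $\delta\in\spn\sigma$ with $\beta(\delta)=1$. For small $\epsilon>0$ we have $\ell_1\ge\epsilon$ on $\Delta_{\lambda+\epsilon\delta}$ and $\ell_1\ge0$ on $\Delta_{\lambda-\epsilon\delta}$. Hence
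\[
\tfrac12\left(\Delta_{\lambda+\epsilon\delta}+\Delta_{\lambda-\epsilon\delta}\right)\subset\Delta_\lambda\cap\{\ell_1\ge\epsilon/2\}.
\]
The right side omits a slab along $Q$ of width proportional to $\epsilon$. By the Brunn--Minkowski inequality and Lemma~\ref{lem:volume}, there is $a>0$ such that
\[
h(\lambda+\epsilon\delta)^{1/d}+h(\lambda-\epsilon\delta)^{1/d}\le2h(\lambda)^{1/d}-a\epsilon
\]
for all small $\epsilon>0$. This contradicts the differentiability of $h^{1/d}$ on $\sigma$.
\end{proof}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F$ from Proposition~\ref{prop:F}. For the torus in the statement, take the finite cover $\T'\to\T$ with weight lattice $L'$. It has the same Lie algebra as $\T$ and does not depend on $M$. It acts through $\T$ on the set $D$ of Proposition~\ref{prop:collective}, and (A) and (B) hold for this action. If $M$ is not compact, we are done.

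Let $M$ be compact. By Proposition~\ref{prop:collective}, the fibers of $\mu_\T$ are connected, and its image is $P=C\cap\cc\n(\Delta_M)$. This is a rational polytope by Theorem~\ref{thm:cross}, and $\cc$ projects it onto $\Delta_M$. Let $D'$ be the preimage of the smooth locus of $P$ for $L'$. By Lemma~\ref{lem:lattice}, $D'$ is an invariant open subset of $D$.

The set $D\setminus D'$ lies over the facets of $P$. On the preimage of a facet, some component of $\mu_\T$ which is not constant on $D$ attains its minimum. This preimage in $D$ therefore lies in the fixed set of a subtorus that acts non-trivially, which is a closed submanifold of codimension at least $2$. Removing finitely many such submanifolds from $D$ leaves a connected dense set. So $D'$ is connected and dense, and the actions on $D'$ and $D$ have the same complexity. Thus (A), (B) and (C) hold with $D'$ in place of $D$.
\end{proof}

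\end{document}
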